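\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conj}[subsection]{Conjecture}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the Birkar--Chen theorem on toric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar and Y.~Chen proved that Shokurov's conjecture on the singularities of the base of a
fibration holds for toric contractions once the boundary is averaged with the toric boundary.
We give a short direct proof of their theorem, including the case of generalised pairs. An invariant
differential operator compares a given divisor with a toric one, and Dirichlet approximation
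bounds the log discrepancy of the latter. We use neither the minimal model program nor any boundedness
theorem, and the constants are explicit.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over an algebraically closed field $k$ of characteristic zero.

Let $f\colon X\to Z$ be a contraction and let $(X,B)$ be a klt pair with $K_X+B\sim_\Q 0/Z$.
Adjunction for fibrations produces a generalised pair $(Z,B_Z+M_Z)$, whose singularities measure how
badly the fibres of $f$ degenerate. Shokurov predicted that they are under uniform control when the fibres
are of Fano type.

\begin{conj}[Shokurov; proved in \cite{Bi23}]\label{conj}
If $(X,B)$ is $\epsilon$-lc and $X$ is of Fano type over $Z$, then $(Z,B_Z+M_Z)$ is generalised
$\delta$-lc for some $\delta>0$ determined by $\epsilon>0$ and $\dim X$.
\end{conj}

This includes M\textsuperscript{c}Kernan's conjecture on the base of a Mori fibre space, whose toric
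case is due to Alexeev and Borisov \cite{AB14}. Birkar \cite{Bi16} treated fibrations with log bounded
general fibre. Birkar and Y.~Chen \cite{BC21} then showed that, for toric $f$ and arbitrary $B$, the
conclusion holds after $B$ is averaged with the toric boundary. They use the toric minimal model program,
boundedness of toric Fano varieties \cite{BB93}, finite covers and a divisorial extraction to reduce to relative
dimension one, where \cite{Bi16} applies. B.~Chen \cite{Ch23} removed the covers and the boundedness
theorem from this reduction and made the constants explicit. His proof still uses the minimal model
program, adjunction on the intermediate bases, and a separate theorem in relative dimension one.
Birkar's proof of the full conjecture \cite{Bi23} is much deeper.

The purpose of this note is to prove the theorem of Birkar and Chen directly, in the following form.
Throughout, $r$ is a positive integer, $\epsilon\in(0,1]$, and
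$$
\alpha=\frac1{2r},\qquad \delta=\Big(\frac{\epsilon}{8r}\Big)^{2^r}.
$$

\begin{thm}\label{t-usual}
Assume that
\begin{itemize}
\item $f\colon X\to Z$ is a toric contraction with $X$ projective and $\dim X-\dim Z\le r$,
\item $(X,B)$ is an $\epsilon$-lc pair, $B$ being any $\Q$-boundary, toric or not, and
\item $K_X+B\sim_\Q 0/Z$.
\end{itemize}
Let $\Delta$ be the toric boundary of $X$ and put $\Gamma=\alpha B+(1-\alpha)\Delta$. Then the generalised pair
$(Z,\Gamma_Z+N_Z)$ obtained from $(X,\Gamma)$ by adjunction is generalised $\delta$-lc.
\end{thm}

The usual applications follow (cf. \cite{AB14,BC21,Ch23}).

\begin{cor}\label{cor}
Let $f\colon X\to Z$ be a toric contraction of relative dimension $\le r$, where $X$ is projective and
$\epsilon$-lc and $-K_X$ is ample over $Z$. Then the fibres of $f$ over codimension one points have
multiplicities at most $1/\delta$. If $K_Z$ is $\Q$-Cartier, then $Z$ is $\delta$-lc.
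\end{cor}

Allowing a nef part costs nothing, so we work with generalised pairs from the start.

\begin{thm}\label{t-main}
Assume that
\begin{itemize}
\item $f\colon X\to Z$ is a toric contraction with $X$ projective and $\dim X-\dim Z\le r$,
\item $(X,B+M)$ is a generalised $\epsilon$-lc pair, where $B$ and the nef part $M'$ are
$\Q$-divisors, toric or not, and
\item $K_X+B+M\sim_\Q 0/Z$.
\end{itemize}
Let $\Delta$ be the toric boundary of $X$ and put $\Gamma=\alpha B+(1-\alpha)\Delta$ and $N=\alpha M$. Then the
generalised pair $(Z,\Gamma_Z+N_Z)$ obtained from $(X,\Gamma+N)$ by adjunction is generalised $\delta$-lc.
\end{thm}

Taking $r=\dim X$ and decreasing $\delta$ to a rational number gives \cite[Theorems 1.4 and 1.7]{BC21}.
A larger $\alpha$ gives a stronger statement. The value in \cite{Ch23} is $1/r!$, which is better than ours
for $r\le 2$ and worse for $r\ge4$; we do not reach the value $\alpha=1$ of Conjecture \ref{conj}.
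Our $\delta$ has the same order in $\epsilon$ as that of \cite{Ch23}, and the exponent $2^r$ cannot be
lowered \cite[Example 1.4]{Ch23}.

The proof rests on the fact that an invariant vector field lowers the order of a function along a
divisor $E$ by at most $a(E,X,\Delta)$. We use such vector fields to cut a Laurent polynomial down to
a single term in the fibre variables. In the only case that needs an argument, this produces a
toric valuation $v$ which agrees with $\ord_E$ on $k(Z)$ and satisfies
$$
a(v,X,B+M)\le a(E,X,B+M)+(2r-1)\,a(E,X,\Delta).
$$
The right hand side is $2r\cdot a(E,X,\Gamma+N)$, which explains the averaging. The left hand side is a convex
function of $v$, and an elementary lattice argument bounds it from below.

I have not found this inequality (Proposition \ref{p-compare}) in the literature, but its ingredients
are familiar. Lowering vanishing orders by differentiation is a classical device, see for example \cite{EKL95},
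and products of shifted Euler operators occur in the theory of differential operators on toric varieties \cite{Mu87}.
The description of toric log discrepancies by a convex function is standard, and is used for related
problems by Ambro \cite{Am22,Am25}. Lemma \ref{l-lattice} is a variant of the approximation
method of Hensley \cite{He83} and Lagarias--Ziegler \cite{LZ91}. Its induction, which squares $\epsilon$ at
each step, is a lattice counterpart of the one in \cite{Ch23}, and a similar recursion appears in \cite{Am25}.

\section{Preliminaries}

\subsection{Contractions and divisors}
A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal varieties with
$f_*\mathcal O_X=\mathcal O_Z$. We assume $\dim Z>0$, since otherwise there is nothing to prove.
Let $E$ and $D$ be prime divisors over $X$ and $Z$ respectively. We say that $E$ \emph{lies over $D$ with multiplicity
$n\ge1$} if $\ord_E|_{k(Z)}=n\ord_D$. If $G$ is a $\Q$-divisor on a resolution of $X$, then $\mu_EG$ denotes the
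coefficient of $E$ in the pullback of $G$ to a model containing $E$. Log discrepancies are written
$a(E,X,B)$. For other standard notions see \cite{KM98}.

\subsection{Generalised pairs and adjunction}
A \emph{generalised pair} $(X,B+M)$ in the sense of \cite{BZ16} is given by a boundary $B$ on a normal projective variety $X$, a projective
resolution $\phi\colon X'\to X$, and a nef divisor $M'$ on $X'$, such that $K_X+B+M$ is $\Q$-Cartier, where $M=\phi_*M'$.
All our divisors have rational coefficients. Define $B'$ by
$$
K_{X'}+B'+M'=\phi^*(K_X+B+M)
$$
and put $a(E,X,B+M)=a(E,X',B')$. The pair is \emph{generalised $\epsilon$-lc} if all these numbers are $\ge\epsilon$.

Suppose that the pair is generalised lc and that $K_X+B+M\sim_\Q 0/Z$ for a contraction $f\colon X\to Z$. \emph{Adjunction} is the formula
$$
K_X+B+M\sim_\Q f^*(K_Z+B_Z+M_Z).
$$
On any birational model of $Z$, a prime divisor $D$ has coefficient $1-t$ in the discriminant, where $t$ is the generalised lc threshold of the
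pullback of $D$ over the generic point of $D$. The moduli divisor is nef on a high model \cite{Fi18}, so
$(Z,B_Z+M_Z)$ is a generalised pair. Unwinding the definition of the threshold gives
\begin{equation}\label{e-adj}
a(D,Z,B_Z+M_Z)=\inf_E\frac{a(E,X,B+M)}{n(E)},
\end{equation}
where $E$ runs over the prime divisors lying over $D$ and $n(E)$ is the multiplicity. The proof of
Theorem \ref{t-main} uses nothing about adjunction except this formula.

\subsection{Toric varieties}
The facts recalled here can be found in \cite{CLS11}.
Let $X$ be a toric variety of dimension $d$ with torus $T$, lattice $\Lambda$, fan $\Sigma$ and toric boundary $\Delta$.
The regular functions on $T$ are the Laurent polynomials $\sum c_m\chi^m$ with $m\in\Lambda^*$.
A vector $v\in\Lambda$ defines a valuation and a derivation of $k(X)$ by
$$
\ord_v\Big(\sum c_m\chi^m\Big)=\min_{c_m\ne0}\langle m,v\rangle,
\qquad
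\partial_v\chi^m=\langle m,v\rangle\chi^m .
$$
If $v\in|\Sigma|$ is primitive, then $\ord_v$ is the valuation of a toric prime divisor $E_v$ over $X$, and
$a(E_v,X,\Delta)=0$. In the other direction, any prime divisor $E$ over $X$ defines a vector $v_E\in\Lambda\cap|\Sigma|$ by
$\langle m,v_E\rangle=\ord_E\chi^m$.

If $x_1,\dots,x_d$ is a basis of characters, then the form
$$
\omega=d\log x_1\wedge\dots\wedge d\log x_d
$$
has divisor $-\Delta$ on $X$. Hence its order along $E$ is $a(E,X,\Delta)-1$. The pair $(X,\Delta)$ is lc, so
$a(E,X,\Delta)$ is a non-negative integer.

\subsection{Toric contractions}\label{s-contr}
A toric contraction $f\colon X\to Z$ is induced by a surjection of lattices $\pi\colon\Lambda\to\Lambda_Z$, and
$|\Sigma|$ is the inverse image of the support of the fan of $Z$. Let $V\subseteq\Lambda_\Q$ be the kernel of $\pi_\Q$.
The cones of $\Sigma$ killed by $\pi$ form the fan of the general fibre, which is complete. So the primitive
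generators of the rays in $V$ generate $V$ as a cone.

Assume $\dim V\le r$, and choose a basis of $V$ among these generators. By Carath\'eodory's theorem, minus the sum of the basis
vectors is a positive combination of at most $r$ generators. Allowing repetitions, we obtain primitive ray
generators $e_1,\dots,e_s$ which span $V$, with $s\le 2r$, and a relation
\begin{equation}\label{e-rel}
\lambda_1e_1+\dots+\lambda_se_s=0,\qquad \lambda_i\in\Q,\qquad \lambda_1\ge\dots\ge\lambda_s>0 .
\end{equation}
This is Steinitz's classical bound. If $f$ is birational, then $s=0$.

\section{Proof of main results}

In the next three statements, $f\colon X\to Z$ is a toric contraction of relative dimension $\le r$ with $Z$
\emph{affine}, and we keep the notation of \ref{s-contr}. Then
$$
C=|\Sigma|\cap\Lambda_\Q
$$
is a convex cone containing $V$.

\begin{lem}\label{l-diff}
Let $E$ be a prime divisor over $X$ and put $A=a(E,X,\Delta)$.
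\begin{enumerate}
\item For all $u\in\Lambda$ and $g\in k(X)$ we have $\ord_E\partial_ug\ge\ord_Eg-A$.
\item Suppose that $E$ lies over a prime divisor $D$ over $Z$ with multiplicity $n>A$. Then
$\ord_Eh=\ord_{v_E}h$ for every $h\in k[\Lambda_Z^*]$, and $\pi(v_E)=nw$ for some non-zero $w\in\Lambda_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $g\neq0$ and, by linearity, that $\partial_u=x_i\,\partial/\partial x_i$. If we replace the factor $d\log x_i$ of $\omega$ by $d\log g$,
we get the form $(\partial_ug/g)\,\omega$. A wedge product of logarithmic differentials has at most a simple pole
along $E$: write each function as a unit at $E$ times a power of a fixed uniformiser $t$, and use $d\log t\wedge d\log t=0$.
Therefore $\ord_E(\partial_ug/g)+A-1\ge-1$.

(2) Each $\partial_u$ preserves $k[\Lambda_Z^*]$, and on this ring $\ord_E$ takes values in $n\Z$. Since $A<n$,
(1) gives $\ord_E\partial_uh\ge\ord_Eh$. So for every $c$ the subspace
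$$
\{h\in k[\Lambda_Z^*]\mid\ord_Eh\ge c\}
$$
is stable under all the $\partial_u$. The monomials are simultaneous eigenvectors of these operators with distinct
systems of eigenvalues, hence this subspace is spanned by monomials. This proves $\ord_Eh=\ord_{v_E}h$.
Finally, define $w\in\Lambda_Z$ by $\langle m,w\rangle=\ord_D\chi^m$. Then $\pi(v_E)=nw$, and $\ord_D=\ord_w$ by what
we have just shown. In particular $w\ne0$.
\end{proof}

We now compare $E$ with a toric valuation.

\begin{prop}\label{p-compare}
Let $\phi\colon X'\to X$ be a projective resolution, and let $G$ be a $\Q$-divisor on $X'$ which is nef over $Z$ and satisfies
$(\phi_*G)|_T\le0$. Define $\psi\colon C\to\Q$ by $\psi(cv)=c\,\mu_{E_v}G$ for $v$ primitive and $c\in\Q_{\ge0}$. Then:
\begin{enumerate}
\item $\psi(v+v')\le\psi(v)+\psi(v')$ for all $v,v'\in C$;
\item if $E$ and $A$ are as in Lemma \ref{l-diff}(2), then
$$
\psi\Big(v_E+A\sum_{i=1}^se_i\Big)\le\mu_EG+A\sum_{i=1}^s\psi(e_i).
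$$
\end{enumerate}
\end{prop}

\begin{proof}
Choose an ample divisor $H$ on $X'$. Every divisor on $T$ is principal, so we can assume $(\phi_*H)|_T=0$. Both
inequalities are linear in $G$, so it suffices to prove them for the ample divisors $G+tH$ with $t\in\Q_{>0}$.
Passing to a multiple, we may thus assume that $G$ is Cartier and that $\mathcal O_{X'}(G)$ is generated by global sections
$g_1,\dots,g_l\in k(X)$. This implies
$$
\mu_FG=\max_j\,(-\ord_Fg_j)
$$
for every prime divisor $F$ over $X$. Since $(\phi_*G)|_T\le0$, the $g_j$ are Laurent polynomials. Let $S$ be the set of exponents that occur in them. Then
$$
\psi(v)=\max_{m\in S}\,(-\langle m,v\rangle)\qquad\text{for all } v\in C,
$$
which proves (1).

For (2), fix $m\in S$, and let $g$ be one of the $g_j$ in which $\chi^m$ occurs. Put $b_i=\psi(e_i)\in\Z$, so that
$\langle m',e_i\rangle\ge-b_i$ for all $m'\in S$. Consider the operator
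$$
\Theta=\prod_{i=1}^s\ \prod_{-b_i\le c<\langle m,e_i\rangle}(\partial_{e_i}-c),
$$
where $c$ runs over integers. It multiplies each monomial by a scalar, which is non-zero for $\chi^m$. If $m'\in S$ and
$\Theta\chi^{m'}\ne0$, then $\langle m'-m,e_i\rangle\ge0$ for all $i$. By \eqref{e-rel} these are all equalities, so
$m'-m$ vanishes on $V$, that is, $m'-m\in\Lambda_Z^*$. Hence
$$
\Theta g=\chi^mh,
$$
where $h\in k[\Lambda_Z^*]$ has non-zero constant term. By Lemma \ref{l-diff}(2), $\ord_Eh\le0$.
On the other hand, by Lemma \ref{l-diff}(1) and because $A\ge0$, each factor of $\Theta$ lowers $\ord_E$ by at most $A$.
Counting the factors, we get
$$
\langle m,v_E\rangle\ \ge\ \ord_E\Theta g\ \ge\ -\mu_EG-A\sum_i\big(b_i+\langle m,e_i\rangle\big).
$$
In other words, $-\langle m,v_E+A\sum e_i\rangle\le\mu_EG+A\sum b_i$. Now take the maximum over $m\in S$.
\end{proof}

The remaining step is a statement about lattices. It uses Dirichlet's approximation theorem: for real numbers $t$ and $Q\ge1$, there are
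integers $q,l$ with $1\le q\le Q$ and $|l-qt|\le1/Q$.

\begin{lem}\label{l-lattice}
Let $w\in\Lambda_Z\cap\pi(C)$ be non-zero, and put $\Lambda^+=\{p\in\Lambda\mid\pi(p)\in\Z_{>0}w\}$. Let
$\psi\colon C\to\Q$ be positively homogeneous and subadditive. Assume that $\psi(e_i)\le1$ for all $i$ and that $\psi\ge\epsilon$ on
$\Lambda^+$. Then $\psi(v)\ge8r\delta$ for every $v\in\Lambda_\Q$ with $\pi(v)=w$.
\end{lem}

\begin{proof}
Let $V_j$ be the $\Q$-span of $e_1,\dots,e_j$. We show by induction on $j$ that
$$
\psi\ \ge\ \epsilon_j:=8r\Big(\frac{\epsilon}{8r}\Big)^{2^{\dim V_j}}\qquad\text{on }\ \Lambda^++V_j .
$$
The case $j=s$ implies the lemma, because $\pi$ is surjective and $\dim V\le r$. The case $j=0$ is the hypothesis.
In the inductive step we may assume $V_j\ne V_{j-1}$, so that $\epsilon_j=\epsilon_{j-1}^2/(8r)$.

Let $v\in p+te_j+V_{j-1}$ with $p\in\Lambda^+$ and $t\in\Q$. Apply Dirichlet's theorem with $Q=4r/\epsilon_{j-1}$ to get $q$ and $l$, and
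put $\theta=l-qt$. Define
$$
y=\theta e_j\ \ \text{ if }\theta\ge0,\qquad\quad
y=|\theta|\sum_{i>j}\frac{\lambda_i}{\lambda_j}\,e_i\ \ \text{ if }\theta<0 .
$$
In both cases \eqref{e-rel} shows that $y\in\theta e_j+V_{j-1}$ and that
$$
\psi(y)\le 2r|\theta|\le\epsilon_{j-1}/2 .
$$
Now $qv+y$ lies in $(qp+le_j)+V_{j-1}$, and $qp+le_j\in\Lambda^+$. So by induction
$$
\epsilon_{j-1}\le\psi(qv+y)\le q\,\psi(v)+\epsilon_{j-1}/2 ,
$$
and therefore $\psi(v)\ge\epsilon_{j-1}/(2Q)=\epsilon_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $D$ be a prime divisor over $Z$, and let $E$ lie over $D$ with multiplicity $n$. Put $a=a(E,X,B+M)$ and $A=a(E,X,\Delta)$.
Then $a(E,X,\Gamma+N)=\alpha a+(1-\alpha)A$, so by \eqref{e-adj} we must show that
$$
a+(2r-1)A\ge 2rn\delta .
$$
This is clear if $A\ge n$, since $a\ge0$ and $2r\delta\le1$. Assume then that $A<n$. Replace $Z$ by an invariant affine open subset
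containing the generic point of the centre of $D$, and replace $X$ and $X'$ by its inverse images.

Write $K_{X'}+\Delta'=\phi^*(K_X+\Delta)$ and put $G=\Delta'-B'$. Then $G\sim_\Q M'/Z$ is nef over $Z$, and
$\phi_*G=\Delta-B$ is $\le0$ on $T$. So Proposition \ref{p-compare} applies to $G$. For every prime divisor $F$ over $X$ we have
$$
\mu_FG=a(F,X,B+M)-a(F,X,\Delta).
$$
Thus $\mu_EG=a-A$, and $\psi(u)=a(E_u,X,B+M)$ for primitive $u\in C$. It follows that $\psi\ge\epsilon$ at the non-zero
lattice points of $C$. Moreover $\psi(e_i)\le1$, because $E_{e_i}$ is a divisor on $X$ and $B\ge0$.

Let $v=v_E+A\sum e_i$. By Lemma \ref{l-diff}(2), $w=\pi(v/n)$ is a non-zero point of $\Lambda_Z$.
Lemma \ref{l-lattice} applied to $v/n$, together with Proposition \ref{p-compare}, now gives
$$
8rn\delta\ \le\ \psi(v)\ \le\ (a-A)+sA\ \le\ a+(2r-1)A . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-usual}]
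Take $M'=0$ in Theorem \ref{t-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose a Cartier divisor $L$ on $Z$ such that $M=f^*L-K_X$ is ample. Apply Theorem \ref{t-main} with $B=0$ and with the pullback of $M$ as
nef part. Let $D$ be a prime divisor on $Z$, and let $E$ be a prime divisor on $X$ lying over $D$ with multiplicity $n$. Since $\Gamma\ge0$,
formula \eqref{e-adj} gives
$$
\delta\le a(D,Z,\Gamma_Z+N_Z)\le1/n .
$$
Hence $n\le1/\delta$, and also $\Gamma_Z\ge0$.

Suppose that $K_Z$ is $\Q$-Cartier, and write $K_{Z'}+R'$ for its pullback to a high resolution $Z'\to Z$. Over $Z$, the divisor
$R'-\Gamma_{Z'}$ is numerically equivalent to the nef divisor $N_{Z'}$, and its pushdown is $-\Gamma_Z\le0$. The negativity lemma
\cite[Lemma 3.39]{KM98} gives $R'\le\Gamma_{Z'}$, so $Z$ is $\delta$-lc.
\end{proof}

\end{document}
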